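\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Extremisers to the Airy Strichartz inequality]{A short proof of the
existence and analyticity of extremisers to the Airy Strichartz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Hundertmark and Shao on the
inequality
$$
\|e^{-t\partial_x^3}f\|_{L^8_{t,x}(\R\times\R)}\le C\|f\|_{L^2(\R)}.
$$
An extremiser exists, and every extremiser $f$ satisfies
$e^{\mu|k|^3}\widehat f\in L^2$ for some $\mu>0$, hence is entire. We read this
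decay as analyticity of the curve $t\mapsto e^{-t\partial_x^3}f$ and obtain it
from the inverse function theorem. No profile decomposition, bilinear estimate,
weighted inequality or bootstrap is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Airy equation $\partial_tu+\partial_x^3u=0$ is the linear part of the
generalized Korteweg--de Vries equations, and its space-time estimates are a
basic tool in their Cauchy theory. We write its solution with datum
$f\in L^2=L^2(\R;\mathbb{C})$ as
$$
Sf(t,x):=e^{-t\partial_x^3}f(x)
=(2\pi)^{-1/2}\int_\R e^{ixk+itk^3}\widehat f(k)\,dk .
$$
Let $D^\alpha$ be the Fourier multiplier with symbol $|k|^\alpha$. The only
dispersive estimate we shall quote is the one of Kenig, Ponce and Vega
\cite[Theorem 2.1]{KPV}: there is a constant $K$ with
\begin{equation}\label{eq:L6}
\|D^{1/6}Sf\|_{L^6(\R^2)}\le K\|f\|_2\qquad\text{for all }f\in L^2 .
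\end{equation}
It implies (see Lemma \ref{le:refined}) the Airy Strichartz inequality
\begin{equation}\label{eq:L8}
\|Sf\|_{L^8(\R^2)}\le\A\|f\|_2,\qquad
\A:=\sup_{\|g\|_2=1}\|Sg\|_8<\infty .
\end{equation}

\begin{definition}
An \emph{extremiser} is a nonzero $f\in L^2$ for which equality holds in
\eqref{eq:L8}.
\end{definition}

Our purpose is to simplify the proofs of the two results of Hundertmark and Shao
\cite{HS}. The first concerns existence.

\begin{theorem}\label{thm:existence}
The inequality \eqref{eq:L8} has an extremiser.
\end{theorem}

In \cite{HS} this is deduced from Shao's linear profile decomposition for
\eqref{eq:L6}; see \cite{FV} for related inequalities. Frank and Sabin \cite{FS}
later treated all the non-endpoint Airy Strichartz inequalities by means of a
refined inequality and the method of the missing mass. A similar scheme had been
used by Fanelli, Vega and Visciglia \cite{FVV} for data in $\dot H^s$, $s>0$. We
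keep the outline of these two papers and shorten both of its steps by known
devices. The refined inequality comes straight from \eqref{eq:L6} by the
distribution function argument of Chemin and Xu \cite{CX}, which also underlies a
standard proof of the refined Sobolev inequality of \cite{GMO}. In place of the
Br\'ezis--Lieb lemma we pass to the limit in an approximate Euler--Lagrange
equation, as is done for instance in \cite{FL}.

To write that equation, let $\langle g,f\rangle=\int\overline gf\,dx$ and let
$S^*:L^{8/7}(\R^2)\to L^2$ be the adjoint of $S$, which has norm $\A$. Set
$T(f):=S^*(|Sf|^6Sf)$, that is,
\begin{equation}\label{eq:T}
\langle g,T(f)\rangle=\iint\overline{Sg}\,|Sf|^6Sf\,dt\,dx
\qquad\text{for all }g\in L^2 .
\end{equation}
The Euler--Lagrange equation of \eqref{eq:L8} is
\begin{equation}\label{eq:EL}
T(f)=\omega f .
\end{equation}
The second result describes its solutions.

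\begin{theorem}\label{thm:decay}
Let $f\in L^2$ be an extremiser or, more generally, a solution of \eqref{eq:EL}
with $\omega>0$. Then
\begin{equation}\label{eq:decay}
e^{\mu|k|^3}\widehat f(k)\in L^2\qquad\text{for some }\mu>0 ,
\end{equation}
and $f$ extends to an entire function.
\end{theorem}

The proof in \cite{HS} adapts a method of Erdo\u{g}an, Hundertmark and Lee
\cite{EHL}. It combines a bilinear estimate, a multilinear inequality with
regularised exponential weights, and a continuity argument in the regularising
parameter. This has remained the standard route to such results; see
\cite{BOQ,DF} and, very recently, \cite{HHMV}.

We argue differently. The bound \eqref{eq:decay} says that the curve
$t\mapsto e^{-t\partial_x^3}f\in L^2$ is real analytic, and this curve consists of
solutions of \eqref{eq:EL}. Since $T$ is a polynomial with compact derivative, the
inverse function theorem shows that solutions near $f$ are analytic functions of
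their low frequencies. The low frequencies of $e^{-t\partial_x^3}f$ are plainly
analytic in $t$, and the theorem follows.

Recovering high frequencies analytically from low ones is an idea of Hale and
Raugel \cite{HR}, who used it for attractors of dissipative equations; see also
\cite{LL}. Obtaining regularity from a symmetry and the implicit function theorem
is known as the parameter trick \cite{An}. Fixed point arguments were used to
prove smoothness of extremisers in \cite{CS,CXue}. What appears to be new is the
use of these ideas along the Airy orbit of an extremiser, where they give the full
rate \eqref{eq:decay}.

Section \ref{sec:refined} draws two consequences from \eqref{eq:L6}, and Section
\ref{sec:existence} proves Theorem \ref{thm:existence}. In Section
\ref{sec:analyticity} we reduce Theorem \ref{thm:decay} to analyticity in time,
which is proved in Section \ref{sec:inverse}.

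\section{The refined inequality and local compactness}\label{sec:refined}

For $N>0$ let $P_N$ be the Fourier multiplier with symbol $1_{[-N,N]}$, and let
$Q_N=I-P_N$. By the Cauchy--Schwarz inequality, and by \eqref{eq:L6} applied to
$D^{-1/6}Q_Nf$,
\begin{equation}\label{eq:lowhigh}
\|SP_Nf\|_\infty\le N^{1/2}\|f\|_2,\qquad
\|SQ_Nf\|_6^2\le K^2\int_{|k|>N}|k|^{-1/3}|\widehat f(k)|^2\,dk .
\end{equation}
In particular
$$
\beta(f):=\sup_{N>0}N^{-1/2}\|SP_Nf\|_\infty\le\|f\|_2 .
$$

\begin{lemma}\label{le:refined}
For all $f\in L^2$ we have $\|Sf\|_8^8\le 2^{10}K^6\beta(f)^2\|f\|_2^6$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$, so that $\beta=\beta(f)>0$. Wherever
$|Sf|>2\beta N^{1/2}$ we have $|SQ_Nf|>\beta N^{1/2}$. The layer cake formula
with levels $2\beta N^{1/2}$ and Chebyshev's inequality therefore give
$$
\|Sf\|_8^8
=2^{10}\beta^8\int_0^\infty N^3\,\bigl|\{|Sf|>2\beta N^{1/2}\}\bigr|\,dN
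\le2^{10}\beta^2\int_0^\infty\|SQ_Nf\|_6^6\,dN .
$$
By \eqref{eq:lowhigh} and Minkowski's inequality in $L^3(dN)$,
$$
\Bigl(\int_0^\infty\|SQ_Nf\|_6^6\,dN\Bigr)^{1/3}
\le K^2\int_\R|k|^{-1/3}|\widehat f(k)|^2\Bigl(\int_0^{|k|}dN\Bigr)^{1/3}dk
=K^2\|f\|_2^2 .\qedhere
$$
\end{proof}

\begin{lemma}\label{le:local}
If $h_n\rightharpoonup0$ weakly in $L^2$, then $Sh_n\to0$ in $L^6(B)$ for every
bounded measurable set $B\subset\R^2$.
\end{lemma}

\begin{proof}
Let $C=\sup_n\|h_n\|_2$ and fix $N$. The functions $SP_Nh_n$ tend to zero
pointwise by weak convergence and are bounded by $CN^{1/2}$, so they tend to zero
in $L^6(B)$. By \eqref{eq:lowhigh}, $\|SQ_Nh_n\|_6\le CKN^{-1/6}$ for all $n$.
Now let $N\to\infty$.
\end{proof}

\section{Existence of extremisers}\label{sec:existence}

Let $\|f\|_2=1$. Then $\|T(f)\|_2\le\A\|Sf\|_8^7\le\A^8$ and
$\langle f,T(f)\rangle=\|Sf\|_8^8$. Expanding the square gives
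\begin{equation}\label{eq:approxEL}
\|T(f)-\A^8f\|_2^2\le2\A^8\bigl(\A^8-\|Sf\|_8^8\bigr).
\end{equation}
By homogeneity, every extremiser $f$ thus solves \eqref{eq:EL} with
$\omega=\A^8\|f\|_2^6>0$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $f_n$ with $\|f_n\|_2=1$ and $\|Sf_n\|_8\to\A$. By Lemma \ref{le:refined}
there are $c>0$ and, for all large $n$, parameters $N_n,t_n,x_n$ such that
$$
N_n^{-1/2}|SP_{N_n}f_n(t_n,x_n)|\ge c .
$$
Replace $f_n$ by $x\mapsto N_n^{-1/2}Sf_n(t_n,x_n+x/N_n)$. This changes neither
$\|f_n\|_2$ nor $\|Sf_n\|_8$, and now $|P_1f_n(0)|\ge c$. Along a subsequence
$f_n\rightharpoonup f$ with $\|f\|_2\le1$. Since $g\mapsto P_1g(0)$ is a bounded
linear functional, $f\ne0$.

By Lemma \ref{le:local}, $Sf_n\to Sf$ almost everywhere along a further
subsequence. The functions $|Sf_n|^6Sf_n$ are then bounded in $L^{8/7}$ and
converge almost everywhere, hence weakly, to $|Sf|^6Sf$. So
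$T(f_n)\rightharpoonup T(f)$. But $T(f_n)-\A^8f_n\to0$ by \eqref{eq:approxEL},
and therefore $T(f)=\A^8f$. Pairing with $f$ yields
$$
\|Sf\|_8^8=\A^8\|f\|_2^2\ge\A^8\|f\|_2^8 ,
$$
so $f$ is an extremiser.
\end{proof}

\section{Analyticity of extremisers}\label{sec:analyticity}

From now on we write $U_t=e^{-t\partial_x^3}$. Note that for $f\in L^2$ and $N>0$
the curve
\begin{equation}\label{eq:lowseries}
P_NU_tf=\sum_{n\ge0}\frac{t^n}{n!}(-\partial_x^3)^nP_Nf
\end{equation}
is analytic in $t$, because $\partial_x^3$ has norm $N^3$ on the range of $P_N$.
For solutions of \eqref{eq:EL} the projection can be removed.

\begin{proposition}\label{prop:time}
Let $f\in L^2$ solve \eqref{eq:EL} with $\omega>0$. Then $t\mapsto U_tf$ is real
analytic at $0$. That is, there are $\mu>0$ and $a_n\in L^2$ such that
$$
\sum_{n\ge0}\|a_n\|_2\,\mu^n<\infty\qquad\text{and}\qquad
U_tf=\sum_{n\ge0}a_nt^n\quad\text{for }-\mu\le t\le\mu .
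$$
\end{proposition}

We first show how this gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Extremisers solve \eqref{eq:EL} by \eqref{eq:approxEL}, so Proposition
\ref{prop:time} applies in either case. Apply $P_N$ to its series and compare
coefficients with \eqref{eq:lowseries}. As $N$ is arbitrary, we find
$\widehat{a_n}=(ik^3)^n\widehat f/n!$ almost everywhere. Hence
$$
\bigl\|e^{\mu|k|^3}\widehat f\bigr\|_2
\le\sum_{n\ge0}\frac{\mu^n}{n!}\bigl\||k|^{3n}\widehat f\bigr\|_2
=\sum_{n\ge0}\|a_n\|_2\,\mu^n<\infty .
$$
By the Cauchy--Schwarz inequality, $e^{R|k|}\widehat f\in L^1$ for every $R>0$.
So $(2\pi)^{-1/2}\int e^{izk}\widehat f(k)\,dk$ converges locally uniformly in
$z\in\mathbb{C}$ and defines an entire extension of $f$.
\end{proof}

\section{The inverse function argument}\label{sec:inverse}

In this section $L^2$ is regarded as a \emph{real} Hilbert space. By H\"older's
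inequality and \eqref{eq:L8}, the map
$T(g)=S^*\bigl((Sg)^4(\overline{Sg})^3\bigr)$ is the restriction to the diagonal
of a bounded $7$-linear map. It is thus a continuous polynomial, and in particular
real analytic.

\begin{lemma}\label{le:compact}
For every $f\in L^2$ the derivative $T'(f)$ is a compact operator.
\end{lemma}

\begin{proof}
With $u=Sf$ we have
$T'(f)h=S^*\bigl(4|u|^6Sh+3|u|^4u^2\,\overline{Sh}\bigr)$.
Let $h_n\rightharpoonup0$ with $\|h_n\|_2\le1$, and let $B_R$ be the set where
$|t|+|x|+|u(t,x)|\le R$. By H\"older's inequality,
$$
\|T'(f)h_n\|_2\le7\A\bigl\||u|^6Sh_n\bigr\|_{8/7}
\le7\A R^6\|Sh_n\|_{L^{8/7}(B_R)}+7\A^2\|u\|_{L^8(\R^2\setminus B_R)}^6 .
$$
The last term is small for large $R$. For fixed $R$ the preceding term tends to
zero by Lemma \ref{le:local}. Hence $T'(f)h_n\to0$.
\end{proof}

We use the inverse function theorem in its analytic form (\cite{Wh},
\cite[Chapter 4]{BT}): \emph{if $\Phi$ is a real analytic map of a real Banach
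space into itself and $\Phi'(f)$ is invertible, then $\Phi$ maps a neighbourhood
of $f$ bijectively onto a neighbourhood of $\Phi(f)$, with real analytic inverse.}

\begin{proof}[Proof of Proposition \ref{prop:time}]
Since $T'(f)$ is compact and $Q_N\to0$ strongly, we can fix $N$ with
$\|Q_NT'(f)\|\le\omega/2$. The polynomial map
$$
\Phi(g):=g-\omega^{-1}Q_NT(g)
$$
then satisfies $\|\Phi'(f)-I\|\le1/2$, so near $f$ it has a real analytic inverse
$\Psi$. If $T(g)=\omega g$, then $\Phi(g)=g-Q_Ng=P_Ng$. Therefore
$$
g=\Psi(P_Ng)\qquad\text{for every solution $g$ of \eqref{eq:EL} close to $f$.}
$$
The integral in \eqref{eq:T} is invariant under time translation, so
$T(U_tf)=U_tT(f)=\omega U_tf$. Moreover $U_tf\to f$ in $L^2$ as $t\to0$. For
small real $t$ we thus have
$$
U_tf=\Psi(P_NU_tf).
$$
By \eqref{eq:lowseries}, the right side is a composition of real analytic maps.
\end{proof}

This completes the proof of both theorems. The two remarks below are not needed
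for it.

\begin{remark}
In the case at hand the analytic inverse function theorem reduces to the
contraction principle, as follows. With $N$ as above, $w=U_tf-f$ solves
$w=p(t)+G(w)$, where
$$
p(t)=P_N(U_tf-f),\qquad G(w)=\omega^{-1}Q_N\bigl(T(f+w)-T(f)\bigr).
$$
Here $G$ is a polynomial with $G(0)=0$ whose linear part has norm at most $1/2$.
Let $X_\mu$ be the Banach space of series $\sum b_nt^n$, $b_n\in L^2$, with norm
$\sum\|b_n\|_2\mu^n$. A bounded multilinear map on $L^2$ acts on $X_\mu$, through
the Cauchy product, with the same bound. So there is $\delta>0$, independent of
$\mu$, such that $G$ is $3/4$-Lipschitz on the closed $\delta$-balls of $L^2$ and
of $X_\mu$. For small $\mu$ we have
$\|p\|_{X_\mu}\le(e^{\mu N^3}-1)\|f\|_2\le\delta/4$, and then $v=p+G(v)$ has a
solution in the $\delta$-ball of $X_\mu$. For small real $t$, both $v(t)$ and
$U_tf-f$ are fixed points of the contraction $w\mapsto p(t)+G(w)$ of the
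$\delta$-ball of $L^2$, so they coincide.
\end{remark}

\begin{remark}
The same proof applies to any unitary group $e^{itH}$, with $H$ self-adjoint,
that commutes with $T$. One takes $P_N=1_{[-N,N]}(H)$ and finds that $f$ lies in
the domain of $e^{\mu|H|}$ for some $\mu>0$. The $L^2$-normalised dilations form
such a group, by \eqref{eq:T}, and they act on the functions
$y\mapsto e^{y/2}\widehat f(\pm e^y)$ by translation. The Fourier transforms of
these two functions therefore decay exponentially in the $L^2$ sense. Thus, for
$f$ as in Theorem \ref{thm:decay}, $\widehat f$ is also real analytic on
$\R\setminus\{0\}$.
\end{remark}

\end{document}
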